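\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\begin{center}
{\large\bf GLSM realizations of spinor varieties \\
and of their intersections and joins}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2in}

This paper constructs gauged linear sigma models (GLSMs) for spinor varieties in their minimal embeddings, and for Calabi-Yaus built from them. We first show that a $U(n)$ theory with $n+1$ fundamentals, one antisymmetric tensor and no superpotential realizes $OG_+(n+1,2n+2)$ and its quantum cohomology. Coupling $b$ copies of the case $n=4$ to $a$ copies of the GLSM for $G(2,5)$ gives one-parameter Calabi-Yau models of dimension $2a+3b-1$. The case $(a,b)=(2,0)$ is the model of C\u{a}ld\u{a}raru, Knapp and Sharpe for an intersection of two Grassmannians. The case $(0,2)$ realizes Manivel's two double spinor fivefolds as its phases, answering a question raised by those authors. Exactly six models with $a+b\geq 2$ have smooth geometries, in dimensions $3,4,5,5,6,8$, and for these we derive both phases and the Coulomb branch singularities. We then prove that the two geometries are not birational, for every $(a,b)$ with $a+b\geq 2$. This yields four new pairs of Calabi-Yau manifolds of Picard rank one that are deformation equivalent and derived equivalent but not birational, including a pair of fourfolds.


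\newpage
\tableofcontents
\newpage

\section{Introduction}

Since the work of Hori and Tong \cite{HT}, it has been understood that a nonabelian GLSM can connect Calabi-Yaus that are not birational. One-parameter examples remain scarce. C\u{a}ld\u{a}raru, Knapp and Sharpe \cite{CKS} found one whose two phases even lie in the same deformation family. One phase is the intersection of two translates of $G(2,5)$ in $\PP^9$, and the other is the intersection of their duals; the two were shown to be non-birational in \cite{BCP,OR}. This model was later placed in the setting of joins \cite{Galkin,KP,Inoue} and extended to other threefolds in \cite{KS}. Recent developments include a further pair of threefolds of Picard rank one \cite{KRS} and the transport of branes to strongly coupled phases \cite{EHKR}.

Manivel \cite{Manivel} found an analogous pair of fivefolds, with $G(2,5)$ replaced by the spinor tenfold $S=OG_+(5,10)\subset\PP^{15}$. The conclusions of \cite{CKS} ask for a corresponding GLSM, and to our knowledge none has been given. The difficulty is already present for $S$ itself. Existing GLSMs for orthogonal Grassmannians \cite{GSZ} impose isotropy inside an ordinary Grassmannian. For $OG(5,10)$ this condition has two components, and the baryons are Pl\"ucker coordinates, which are sections of $\cO(2)$. The sixteen spinor coordinates, on which the linear rotation has to act, are not polynomials in the fields.

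We resolve this with a different gauge theory, in which the spinor coordinates are themselves the baryons. It leads to a one-parameter GLSM for each pair of non-negative integers $(a,b)$ with $a+b\geq2$, and to two associated varieties $X$, $Y$ of dimension $d=2a+3b-1$. For a general superpotential, our results are the following.
\begin{itemize}
\item $X$ and $Y$ are deformation equivalent Calabi-Yau varieties with at worst terminal singularities and divisor class group $\ZZ$, and they are not birational. Every dimension $d\geq 3$ occurs.
\item They are smooth in exactly the six cases tabulated below. In those cases they are derived equivalent, and they are the $r\gg0$ and $r\ll0$ phases of the GLSM.
\item The GLSM develops a Coulomb branch at $(a+1)(b+1)$ points, given by~(\ref{eq:sing}).
\end{itemize}
\begin{center}
\begin{tabular}{c|cccl}
$(a,b)$ & dimension & ambient space & degree & earlier work \\ \hline
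$(2,0)$ & 3 & $\PP^{9}$ & 25 & pair \cite{BCP,OR}, GLSM \cite{CKS} \\
$(1,1)$ & 4 & $\PP^{12}$ & 60 & \\
$(0,2)$ & 5 & $\PP^{15}$ & 144 & pair \cite{Manivel} \\
$(3,0)$ & 5 & $\PP^{14}$ & 125 & \\
$(2,1)$ & 6 & $\PP^{17}$ & 300 & \\
$(0,3)$ & 8 & $\PP^{23}$ & 1728 &
\end{tabular}
\end{center}
We have not found the four unlabelled pairs in the literature. (A different series of non-birational pairs, of dimension $n^2-1$, is due to Rampazzo \cite{Rampazzo}.) The derived equivalences are an application of the categorical joins of Kuznetsov and Perry \cite{KP}. Non-birationality is proved by a single degeneration argument, which also gives short proofs for the pairs of \cite{BCP,OR,Manivel}.

The statements about $X$ and $Y$ as varieties are proved mathematically. Their identification with the infrared phases is a physics derivation, at the same level as in \cite{HT,CKS}, from three established results that we list in section~\ref{sect:inputs}.

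Section~\ref{sect:spinor} constructs the GLSM for spinor varieties and tests it against quantum cohomology. Section~\ref{sect:joins} defines the Calabi-Yau models and their geometries. Section~\ref{sect:phases} derives the phases, with the help of a self-duality of the spinor theory, and locates the singular points. Section~\ref{sect:compare} establishes derived equivalence and non-birationality.

\section{GLSM realization of spinor varieties}
\label{sect:spinor}

\subsection{Results on gauge dynamics}
\label{sect:inputs}

We use the following facts about two-dimensional $(2,2)$ gauge theories.
\begin{itemize}
\item[(I)] $USp(2k)$ with $2k+1$ fundamentals flows to the free theory of its $k(2k+1)$ mesons \cite[section 5]{Hori}.
\item[(II)] $SU(k)$ with $k+1$ fundamentals flows to the free theory of its $k+1$ baryons \cite{HT}.
\item[(III)] $U(k)$ with $N_f$ fundamentals is dual to $U(N_f-k)$ with $N_f$ fundamentals in the dual flavor representation. The baryons are identified by the Hodge star, and may be coupled to fields charged under the determinant \cite{HT} (see also \cite{BPZ}).
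\end{itemize}
As in \cite{HT,Hori,CKS}, we apply these to a single factor of a gauge group, and fiberwise over slowly varying fields in a Born-Oppenheimer approximation.

\subsection{The model and its classical vacua}
\label{sect:classical}

Let $n\geq 2$, $E=\CC^{n+1}$ and $V=\CC^n$. The two half-spin representations of $Spin(2n+2)$ are $\wedge^{\rm odd}E$ and $\wedge^{\rm even}E$. The pure spinors are the multiples of
\begin{equation} \label{eq:pure}
y_1\wedge\cdots\wedge y_m\wedge e^{\omega},
\qquad y_j\in E \mbox{ independent}, \quad \omega\in\wedge^2E,
\end{equation}
see \cite{Chevalley}. Those with $m$ odd form a normal affine cone $C$ over the spinor variety $S_n=OG_+(n+1,2n+2)$, which is smooth, of dimension $n(n+1)/2$ and index $2n$.

We claim that $S_n$ is realized by a $U(n)$ gauge theory with vanishing superpotential and matter
\begin{itemize}
\item $n+1$ chiral superfields $\phi_i$ in the fundamental $V$, viewed as a map $\phi:E\to V$,
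\item one chiral superfield $A$ in $\wedge^2V$.
\end{itemize}
Write $[\ \cdot\ ]$ for the coefficient of the volume element. For $p\in\wedge E$, define
\begin{equation} \label{eq:lambda}
\langle p,\lambda\rangle \: = \: \left[\, \phi(p)\wedge e^{A} \,\right].
\end{equation}
Taking $p$ to be a basis element $e_I$, with $I\subset\{1,\dots,n+1\}$ and $|I|=n-2k$, gives $2^n$ baryons
\begin{displaymath}
\lambda_I \: = \: \frac{1}{k!}
\left[\, \phi_{i_1}\wedge\cdots\wedge\phi_{i_{n-2k}}\wedge A^k \,\right].
\end{displaymath}
All of them transform in the representation $\det V$. The precise classical statement is that {\em the $\lambda_I$ generate the ring of $SL(n)$ invariants, and this ring is the coordinate ring of $C$.} This is elementary and may be known to invariant theorists, but we have not found a reference.

To prove it, let ${\cal R}$ be the space of fields and ${\cal R}_0$ the open set on which $\phi$ is onto. The complement of ${\cal R}_0$ has codimension two. On ${\cal R}_0$, the kernel of $\phi$ has a unique generator $y$ with $[\alpha\wedge y]=[\phi(\alpha)]$ for all $\alpha\in\wedge^nE$. Choose $\tilde A\in\wedge^2E$ with $\phi(\tilde A)=A$. Then~(\ref{eq:lambda}) becomes $\langle p,\lambda\rangle=[p\wedge y\wedge e^{\tilde A}]$. Under the wedge pairing we therefore have
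\begin{displaymath}
\lambda \: = \: y\wedge e^{\tilde A},
\end{displaymath}
which is the general element of the open set $C_0\subset C$ on which $m=1$.

The degree one part $y$ determines $\phi$ up to $SL(n)$. The degree three part $y\wedge\tilde A$ determines $\tilde A$ modulo $y$, and hence $A$. So ${\cal R}_0/SL(n)$, which is the vector bundle over $E\setminus 0$ with fiber $\wedge^2(E/y)$, maps bijectively to $C_0$. As $C_0$ is smooth, this is an isomorphism.

Counting parameters in~(\ref{eq:pure}), the spinors with a given $m$ form a set of dimension
\begin{displaymath}
1+m(n+1-m)+\binom{n+1-m}{2} \: = \: \dim C-\binom{m}{2}.
\end{displaymath}
Thus $C\setminus C_0$ has codimension three. Regular functions on a normal variety extend across codimension two, so
\begin{displaymath}
\CC[{\cal R}]^{SL(n)} \: = \: \cO({\cal R}_0)^{SL(n)} \: = \: \cO(C_0) \: = \: \CC[C],
\end{displaymath}
as claimed. Consequently, for Fayet-Iliopoulos parameter $r\gg0$, the D-terms exclude exactly the locus $\lambda=0$, and the space of classical vacua is $S_n\subset\PP^{2^n-1}$, with $\det V$ descending to $\cO(1)$.

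As a first check, the determinant of the matter representation is $(\det V)^{(n+1)+(n-1)}$. The running of $r$ thus reproduces the index $2n$.

\subsection{Strongly coupled loci}
\label{sect:strong}

The gauge group is not completely broken at every point of $S_n$, so the classical analysis does not yet give a sigma model. We treat the $2^n$ charts $\lambda_I\neq0$ in turn.

Let $|I|=n-2k$. The condition $\lambda_I\neq0$ says that the $\phi_i$ with $i\in I$ are a basis of a subspace $V'$, and that $A$ is nondegenerate on $V/V'$. There is then a unique complement $V''$ such that $A=A'+A''$ with $A'\in\wedge^2V'$ and $A''\in\wedge^2V''$. (It is obtained by contracting $A$ with the annihilator of $V'$.) Use the complexified gauge group to bring this basis of $V'$, the space $V''$ and the bivector $A''$ to standard form. What remains is a $USp(2k)$ gauge theory with
\begin{itemize}
\item $\binom{n-2k}{2}$ singlets $A'$,
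\item $(2k+1)(n-2k)$ singlets, the $V'$ components of the $\phi_j$ with $j\notin I$,
\item $2k+1$ fundamentals, the $V''$ components of the same $\phi_j$.
\end{itemize}

This is exactly the number of fundamentals required in (I), so the theory flows to the free theory of the singlets and mesons. These generate the ring of invariants of the chart without relations. By section~\ref{sect:classical}, they are therefore coordinates on the open set $\{\lambda_I\neq0\}\cong\CC^{n(n+1)/2}$ of $S_n$. The charts cover $S_n$, and so the $r\gg0$ phase is the sigma model on $S_n$, including along the loci with unbroken gauge symmetry.

\subsection{Coulomb branch and quantum cohomology}
\label{sect:qh}

The Coulomb branch provides a test that does not use (I)--(III). Put $q=e^{-t}$ with $t=r-i\theta$, and give the $\phi_i$ small twisted masses $m_i$. The vacuum equations are
\begin{equation} \label{eq:bethe}
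\prod_{i=1}^{n+1}(\sigma_\mu-m_i)\prod_{\nu\neq\mu}(\sigma_\mu+\sigma_\nu)
\: = \: (-1)^{n-1}q, \qquad \mu=1,\dots,n,
\end{equation}
with the $\sigma_\mu$ distinct and unordered. We will show that for $m_i=0$ they have $2^n$ solutions, which are the points of the spectrum of the quantum cohomology ring of $S_n$.

Let $P(x)=\prod(x-\sigma_\mu)$ and $M(x)=\prod(x-m_i)$, and for any polynomial write $f^*(x)=(-1)^{\deg f}f(-x)$. Equation~(\ref{eq:bethe}) forces $\sigma_\mu+\sigma_\nu\neq0$ for $\mu\neq\nu$. We consider solutions with all $\sigma_\mu\neq0$, which is automatic for $m_i=0$. Then $P$ and $P^*$ are coprime.

After multiplication by $2\sigma_\mu$, equation~(\ref{eq:bethe}) gives the first of
\begin{displaymath}
MP^*+2(-1)^nqx \: = \: PR, \qquad M^*P+2(-1)^nqx \: = \: P^*R^*,
\end{displaymath}
for a monic polynomial $R$ of degree $n+1$. The second follows by applying $*$. Subtracting, we find $P^*(M+R^*)=P(M^*+R)$. Hence $M^*+R=P^*\ell$ and $M+R^*=P\ell$ for a linear polynomial $\ell$ with leading coefficient 2. Applying $*$ once more gives $\ell=\ell^*$, so $\ell=2x$ and $R=2xP^*-M^*$. Since $RR^*=2xPR-MR$, we arrive at
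\begin{equation} \label{eq:RR}
R\,R^* \: = \: \prod_{i=1}^{n+1}(x^2-m_i^2)+4(-1)^nq\,x^2,
\qquad R(0) \: = \: -\prod_{i=1}^{n+1}m_i .
\end{equation}
These equations are invariant under an even number of sign changes of the $m_i$, as well as under permutations. They display the full Weyl group of $Spin(2n+2)$, although the Lagrangian has only a $U(n+1)$ flavor symmetry.

Now set $m_i=0$, and let $\tau_j$ be the elementary symmetric functions of the $\sigma_\mu$. Then $R=xR_0$, where $R_0=x^n+2\tau_1x^{n-1}+\cdots+2\tau_n$ obeys
\begin{equation} \label{eq:R0}
R_0R_0^* \: = \: x^{2n}+4(-1)^nq .
\end{equation}
In components, this reads
\begin{displaymath}
\tau_j^2+2\sum_{l=1}^{j-1}(-1)^l\tau_{j+l}\tau_{j-l}+(-1)^j\tau_{2j}=0 \quad (1\leq j<n),
\qquad \tau_n^2=q .
\end{displaymath}
This is the presentation of $QH^*(S_n,\ZZ)$ due to Kresch and Tamvakis \cite{KT}. For $q\neq0$ it has $2^n$ solutions, since $R_0$ must contain one root from each pair $\pm x$ of roots of the right side of~(\ref{eq:R0}).

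It remains to see that each of these is a vacuum. Rescale so that $q=1$, define $P$ by $R_0^*=2P-x^n$, and let $\sigma_\mu$ be its roots. Evaluating~(\ref{eq:R0}) at $\sigma_\mu$ returns~(\ref{eq:bethe}). The ring $QH^*(S_n,\ZZ)$ is finite over $\ZZ[q]$, so the $\tau_j$, and with them the $\sigma_\mu$, are algebraic integers. If two $\sigma$'s coincided, (\ref{eq:bethe}) would make $2$ a unit in the ring of algebraic integers. They are therefore distinct, as required.

\section{General aspects of intersections and joins}
\label{sect:joins}

\subsection{Warm-up: two spinor tenfolds}

From now on $n=4$ and $S=S_4\subset\PP^{15}$. Its projective dual $S^\vee$ is the variety of even pure spinors\footnote{Our pairing differs from the $Spin(10)$-invariant one by a sign $(-1)^j$ on $\wedge^{2j}E$. This sign preserves the set of pure spinors.} \cite[section 2.3]{Manivel}. For $g\in GL(16)$, Manivel's fivefolds are
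\begin{displaymath}
X \: = \: S\cap gS, \qquad Y \: = \: S^\vee\cap g^{-T}S^\vee .
\end{displaymath}
The GLSM that we assign to them has gauge group $\{(g_1,g_2)\in U(4)\times U(4) \,|\, \det g_1=\det g_2\}$, with matter
\begin{itemize}
\item five fundamentals $\phi_i$ and an antisymmetric tensor $A$ of the first factor,
\item five fundamentals $\tilde\phi_i$ and an antisymmetric tensor $\tilde A$ of the second factor,
\item sixteen chiral superfields $p\in\wedge^{\rm even}E$ in the representation $\det^{-1}$,
\end{itemize}
and superpotential
\begin{displaymath}
W \: = \: \left\langle p,\; g\,\lambda(\phi,A)-\lambda(\tilde\phi,\tilde A)\right\rangle .
\end{displaymath}
It takes no more work to analyze this model as a member of a larger family, which we define next.

\subsection{Joins of Grassmannians and spinor tenfolds}

We use two kinds of building block. Each has baryons $\lambda^{(i)}$ that take values in a vector space $\Delta_i$ and sweep out a cone $C_i$ over a Fano manifold $M_i$ of index $\iota_i$.
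\begin{center}
\begin{tabular}{cc|cccccc}
group & matter & $M_i$ & $\iota_i$ & $\dim\Delta_i$ & $\delta_i=\dim C_i$ & $c_i={\rm codim}\,C_i$ & degree \\ \hline
$U(2)$ & $V^{\oplus5}$ & $G(2,5)$ & 5 & 10 & 7 & 3 & 5 \\
$U(4)$ & $V^{\oplus5}\oplus\wedge^2V$ & $S$ & 8 & 16 & 11 & 5 & 12
\end{tabular}
\end{center}
In both cases $\dim\Delta_i=2\iota_i$, and the cone $C_i^\vee\subset\Delta_i^*$ over the projective dual is linearly isomorphic to $C_i$.

Take $a$ blocks of the first kind and $b$ of the second, with $a+b\geq2$. Set $N=\sum\iota_i=5a+8b$ and $\Delta=\bigoplus\Delta_i\cong\CC^{2N}$. Following the treatment of joins in \cite{KS}, let the gauge group be the subgroup of $U(2)^a\times U(4)^b$ on which all determinants agree. The matter consists of
\begin{itemize}
\item the chiral superfields of each block,
\item $N$ chiral superfields $p_\alpha$ in the representation $\det^{-1}$,
\end{itemize}
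and the superpotential is
\begin{equation} \label{eq:W}
W \: = \: \sum_{\alpha=1}^Np_\alpha\,\ell^\alpha\big(\lambda^{(1)},\dots,\lambda^{(a+b)}\big)
\: = \: \sum_i\big\langle p^{(i)},\lambda^{(i)}\big\rangle .
\end{equation}
Here the $\ell^\alpha$ are independent linear forms on $\Delta$, with common kernel $L$, and the $p^{(i)}\in\Delta_i^*$ are the components of $p=\sum p_\alpha\ell^\alpha\in L^\perp$.

Let $J=\PP(\prod C_i)$ be the join of the $M_i$, and let $J^\vee=\PP(\prod C_i^\vee)$. The two geometries are
\begin{displaymath}
X_L \: = \: J\cap\PP(L), \qquad Y_L \: = \: J^\vee\cap\PP(L^\perp).
\end{displaymath}
They have expected dimension $d=\sum\delta_i-N-1=2a+3b-1$ and degree $5^a12^b$. For two identical blocks a general $L$ is the graph of an isomorphism, and we recover the model of \cite{CKS} or that of the previous subsection.

The $U(1)$ charges sum to zero because $N=\sum\iota_i$. Assigning R-charge 2 to the $p_\alpha$ and 0 to the other fields, the central charge is
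\begin{displaymath}
c/3 \: = \: (10a+26b)-N-(3a+15b+1) \: = \: d ,
\end{displaymath}
as it should be for a Calabi-Yau of dimension $d$.

\subsection{Calabi-Yau condition and smoothness}
\label{sect:geom}

We now verify the corresponding mathematical statements, with $L$ general in the sense of the Zariski topology. Since $J^\vee$ is projectively equivalent to $J$, the varieties $X_L$ and $Y_L$ belong to one irreducible family, and it is enough to treat $X=X_L$.

The ring $\CC[C_i]$ is Gorenstein, with canonical module $\CC[C_i](-\iota_i)$. The homogeneous coordinate ring of $J$ is thus Gorenstein with twist $-N$. Whenever $X_L$ has dimension $d$, the $\ell^\alpha$ form a regular sequence. In that case $X_L$ is connected and Gorenstein, $K_{X_L}$ is trivial, and $H^j(\cO_{X_L})=0$ for $0<j<d$.

Blowing up the vertex resolves $C_i$ with discrepancy $\iota_i-1>0$. Hence $J$ has terminal singularities, and by Bertini's theorem \cite[lemma 5.17]{KM} so does $X$. The singular locus of $J$ is the union of the loci $\lambda^{(i)}=0$, of codimension $\delta_i$, and ${\rm Sing}\,X=X\cap{\rm Sing}\,J$. Therefore $X$ is smooth if and only if $d<\delta_i$ for all $i$. This means $d\leq6$ if $a>0$, and $d\leq10$ if $a=0$, which gives the six cases in the introduction. In these cases no component $\lambda^{(i)}$ vanishes anywhere on $X$, and no component $p^{(i)}$ vanishes anywhere on $Y$.

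Finally we compute the class group. Each $C_i\setminus0$ is a $\CC^*$ bundle over the simply connected manifold $M_i$, with Chern class generating $H^2(M_i,\ZZ)$, and so is 2-connected. It follows that $J_{\rm reg}=\prod(C_i\setminus0)/\CC^*$ is simply connected, with $H^2=\ZZ H$ for $H$ the hyperplane class. By the Lefschetz theorem for general linear sections of smooth quasi-projective varieties \cite[part II, section 1.2]{GM}, the inclusion $X_{\rm reg}\subset J_{\rm reg}$ is an isomorphism on $\pi_j$ for $j<d$. As $d\geq3$, $X_{\rm reg}$ is also simply connected with $H^2=\ZZ H$.

Let $\tilde X\to X$ be a resolution that is an isomorphism over $X_{\rm reg}$. Terminal singularities are rational, so $H^1(\cO_{\tilde X})=0$ and ${\rm Pic}\,\tilde X\subset H^2(\tilde X,\ZZ)$. Dividing by the classes of the exceptional divisors embeds ${\rm Cl}(X)$ in $H^2(X_{\rm reg},\ZZ)$. We conclude that
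\begin{equation} \label{eq:Cl}
{\rm Cl}(X) \: = \: {\rm Pic}(X) \: = \: \ZZ H .
\end{equation}

\section{Phases of the GLSMs}
\label{sect:phases}

In deriving the phases we take $(a,b)$ to be one of the six smooth cases, with $L$ general. If $b>0$, strong gauge dynamics enters in both phases.

\subsection{The phase $r\gg0$}

The D-terms require $(\lambda^{(1)},\dots,\lambda^{(a+b)})\neq0$, and the F-terms of the $p_\alpha$ place this vector in $L$. All classical vacua therefore lie over $X_L$, where every $\lambda^{(i)}$ is nonzero.

Near such a point each $SU(2)$ is completely broken, and each $SU(4)$ block is in one of the charts of section~\ref{sect:strong}. After replacing the residual symplectic gauge theories by their mesons, we have a Landau-Ginzburg model on the total space of $\cO(-1)^{\oplus N}\to J_{\rm reg}$, with $W=\sum p_\alpha\ell^\alpha$. The hyperplanes $\ell^\alpha=0$ meet transversely. The $p_\alpha$ thus vanish and pair up with the normal directions, leaving the sigma model on $X_L$.

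\subsection{Dual description of the spinor block}
\label{sect:dual}

For the other phase we need a duality. Consider one spinor block, with superpotential $\langle p,\lambda\rangle$, where $p=\sum p_Ie_I\in\wedge^{\rm even}E$. Let $T\subset\{1,\dots,5\}$ have four elements, and let $\ominus$ denote the symmetric difference of sets. We claim that the block is dual to a block of the same form, with couplings
\begin{equation} \label{eq:flip}
p'_{I\ominus T} \: = \: \pm\,p_I ,
\end{equation}
and that the map $p\mapsto p'$ preserves the cone $C^\vee$ of even pure spinors.

We may take $T=\{1,2,3,4\}$, and write $E=F\oplus\CC e_5$. The first step is to deconfine the tensor, an idea introduced in four dimensions by Berkooz \cite{Berkooz}. Add a gauge group $USp(4)$, with fundamental $K$ and invariant bivector $\omega\in\wedge^2K$. Replace $A$ and $\phi_5$ by
\begin{itemize}
\item a bifundamental $Q:K\to V$,
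\item a fundamental $\eta\in K$ of $USp(4)$, neutral under $U(4)$.
\end{itemize}
The new factor has five fundamentals. By (I) it flows to its ten mesons, which are $A=Q(\omega)$ and $\phi_5=Q(\eta)$, so the theory is unchanged in the infrared.

The $U(4)$ factor now sees just eight fundamentals, $\Phi=(\phi|_F,Q):F\oplus K\to V$. Write $p=\alpha_0+\alpha_2+\alpha_4+(\beta_1+\beta_3)\wedge e_5$, with $\alpha_j,\beta_j\in\wedge^jF$. By~(\ref{eq:lambda}), the superpotential is linear in the baryons of $\Phi$:
\begin{displaymath}
W \: = \: [\Phi(\Xi)], \qquad
\Xi \: = \: \alpha_4+\alpha_2\wedge\omega+\tfrac12\alpha_0\,\omega^2
+\beta_3\wedge\eta+\beta_1\wedge\eta\wedge\omega .
\end{displaymath}

Next apply (III) with $k=4$ and $N_f=8$. The gauge group is again $U(4)$, and $\Xi$ is replaced by its Hodge dual. Identify $F^*$ with $F$ using the basis, and $K^*$ with $K$ using $\omega$. Up to signs, the star on $\wedge F$ takes a subset of $T$ to its complement, while the star on $\wedge K$ acts by
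\begin{displaymath}
1\leftrightarrow\tfrac12\omega^2, \qquad \omega\leftrightarrow\omega,
\qquad \eta\leftrightarrow\eta\wedge\omega .
\end{displaymath}
The dual of $\Xi$ thus has the same form as $\Xi$, with the coefficients~(\ref{eq:flip}). Using (I) to confine $USp(4)$ again gives the claimed duality.

The signs need not be computed to see that purity is preserved. When the baryons of $\Phi'$ are Hodge dual to those of $\Phi$, we have $\langle p',\lambda'\rangle=\langle p,\lambda\rangle$, so that $\lambda\mapsto\lambda'$ is the inverse transpose of $p\mapsto p'$. Every pair $(A,\phi_5)$ is of the form $(Q(\omega),Q(\eta))$, and the star is a bijection between the two cones over $G(4,8)$. Hence $\lambda\mapsto\lambda'$ maps $C$ onto $C$. Its inverse transpose then preserves the dual cone $C^\vee$.

On flavor charges, (\ref{eq:flip}) reverses the signs of four twisted masses. This is the symmetry that we found independently in~(\ref{eq:RR}).

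\subsection{The phase $r\ll0$}

Here the D-terms require $p\neq0$. The $p_\alpha$ are homogeneous coordinates on $\PP(L^\perp)$, and the unbroken gauge group is $SU(2)^a\times SU(4)^b$. By~(\ref{eq:W}), the blocks decouple from one another at fixed $p$. We will show that {\em near any $p^{(i)}\neq0$, the $i$th block reduces to $c_i$ Lagrange multipliers for local equations of $C_i^\vee$.}

For a Grassmannian block this is the argument of \cite{HT}. Here $p^{(i)}\in\wedge^2\CC^5$. If, say, its $45$ component is nonzero, we can write $p^{(i)}=p_{45}\,e_4'\wedge e_5'+\bar p$, where $e_4',e_5'$ are $e_4,e_5$ shifted by combinations of $e_1,e_2,e_3$, and $\bar p\in\wedge^2\langle e_1,e_2,e_3\rangle$. Two doublets are massive. By (II), the other three flow to three free baryons, which impose $\bar p=0$. These are the equations of the dual Grassmannian in this chart.

For a spinor block, write $p^{(i)}=p_0+p_2+p_4$ with $p_j\in\wedge^jE$, and suppose first that $p_0\neq0$. Completing the square,
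\begin{eqnarray*}
\big\langle p^{(i)},\lambda\big\rangle
& = & \left[\, \tfrac12p_0\,A^2+\phi(p_2)\wedge A+\phi(p_4) \,\right] \\
& = & \frac{p_0}{2}\left[\Big(A+\frac{\phi(p_2)}{p_0}\Big)^2\right]
+\left[\,\phi\Big(p_4-\frac{p_2\wedge p_2}{2p_0}\Big)\right].
\end{eqnarray*}
The first term pairs the six components of the shifted tensor into three complex masses. Integrating them out leaves $SU(4)$ with five fundamentals, and a superpotential linear in the five baryons. By (II) these baryons become free fields. They act as Lagrange multipliers for the five equations
\begin{displaymath}
p_4 \: = \: \frac{p_2\wedge p_2}{2p_0},
\qquad\mbox{that is,}\qquad
p^{(i)} \: = \: p_0\,e^{p_2/p_0}.
\end{displaymath}
By~(\ref{eq:pure}), these are the equations of $C^\vee$ in the chart $p_0\neq0$.

Where $p_0=0$ the tensor has no mass, and we use section~\ref{sect:dual}. Some component $p_I$ is nonzero. If $|I|=4$, the duality with $T=I$ moves it to the position $p_0$. If $|I|=2$, then $I=T\ominus T'$ for two four-element sets, and two dualities do the same. The previous calculation applies in the new frame. Since the dualities preserve $C^\vee$, the five constraints obtained there are again local equations of $C^\vee$.

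We can now combine the blocks. If $[p]\notin Y_L$, some $p^{(i)}$ lies outside $C_i^\vee$, and in particular is nonzero. That block has a nonvanishing superpotential linear in free fields, so there is no supersymmetric vacuum over $[p]$. Near $Y_L$ every $p^{(i)}$ is nonzero. The low energy theory there is a Landau-Ginzburg model over $\PP(L^\perp)$ with $3a+5b$ Lagrange multipliers, whose constraints cut out $Y_L$ transversely. The $r\ll0$ phase is therefore the sigma model on $Y_L$.

In particular, for $(a,b)=(0,2)$ the two phases are Manivel's fivefolds $S\cap gS$ and $S^\vee\cap g^{-T}S^\vee$.

\subsection{Singular points}

As in \cite{CKS}, we find the values of $t$ at which there is a Coulomb branch along which all charged fields are massive. This computation holds for every $(a,b)$.

Let $\Sigma$ be the common trace of the $\sigma$ fields of the blocks. Impose ${\rm tr}\,\sigma^{(i)}=\Sigma$ in the effective twisted superpotential with Lagrange multipliers $t_i$. Each block then obeys its own vacuum equations with parameter $q_i=e^{-t_i}$, and varying $\Sigma$ gives $e^{-t}(-\Sigma)^N=\prod q_i$. Thus
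\begin{displaymath}
z \: \equiv \: (-1)^Ne^{-t} \: = \: \prod_i\frac{q_i}{\Sigma^{\iota_i}} .
\end{displaymath}

For a Grassmannian block, $\sigma_1^5=\sigma_2^5=-q_i$, so $\sigma_2=\xi\sigma_1$ with $\xi^5=1$ and $\xi\neq1$. With $\gamma=(1+\sqrt5)/2$,
\begin{displaymath}
q_i/\Sigma^5 \: = \: -(1+\xi)^{-5} \: \in \: \{\gamma^{-5},\,-\gamma^5\}.
\end{displaymath}

For a spinor block, $\Sigma=\tau_1$. Equation~(\ref{eq:R0}) gives $2\Sigma=\rho\,(\pm1\pm\zeta\pm\zeta^2\pm\zeta^3)$, where $\rho^8=-4q_i$ and $\zeta=e^{2\pi i/8}$. The sixteen sums are the numbers $2\zeta^j/(1-\zeta)$ and $2\zeta^j/(1-\zeta^3)$. Since $(1-\zeta)^8=-4(\sqrt2-1)^4$ and $(1-\zeta^3)^8=-4(\sqrt2+1)^4$, we find
\begin{displaymath}
q_i/\Sigma^8 \: = \: (\sqrt2\pm1)^4 \: = \: 17\pm12\sqrt2 .
\end{displaymath}

In neither case is there a solution with $\Sigma=0$, so no such branch exists for all $t$. The singular points are
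\begin{equation} \label{eq:sing}
z \: = \: (-1)^j\,\gamma^{5(2j-a)}\,(1+\sqrt2)^{4(2l-b)},
\qquad 0\leq j\leq a, \quad 0\leq l\leq b .
\end{equation}
They are distinct, because $\gamma$ and $1+\sqrt2$ are units of infinite order in different quadratic fields. For two blocks they are the zeros of
\begin{center}
\begin{tabular}{c|l}
$(2,0)$ & $(1+z)(1-123z+z^2)$ \\
$(1,1)$ & $1-374z-1033z^2+374z^3+z^4$ \\
$(0,2)$ & $(1-z)(1-1154z+z^2)$
\end{tabular}
\end{center}

There are three consistency checks. The first line reproduces the three points found in \cite{CKS}. The set~(\ref{eq:sing}) is invariant under $z\mapsto(-1)^a/z$, as expected when the two phases are deformation equivalent. Lastly, $17\pm12\sqrt2$ are the singular points of Ap\'ery's equation for $\zeta(3)$, which governs the quantum cohomology of threefold linear sections of $S$ \cite{Golyshev}, and the product form of~(\ref{eq:sing}) agrees with Galkin's relation between joins and Hadamard products \cite{Galkin,KS}.

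\section{Comparison of the two geometries}
\label{sect:compare}

This section is purely mathematical and does not use (I)--(III).

\subsection{Derived equivalence}

Two phases of one GLSM should have equivalent categories of B-branes. In the six smooth cases this follows from homological projective duality (HPD), in the same way as for the threefolds of \cite{Inoue}. We use three published results.
\begin{itemize}
\item $M_i$ and $M_i^\vee$ have Lefschetz decompositions of length $\iota_i$, and are HPD to each other \cite[section 6]{Kuz}.
\item The categorical join of two Lefschetz categories is a Lefschetz category whose length is the sum of the lengths. Its HPD is the categorical join of the HPDs \cite{KP}.
\item If ${\rm codim}\,L$ is the length of a Lefschetz category and $\dim L$ is the length of its HPD, then their base changes to $\PP(L)$ and $\PP(L^\perp)$ are equivalent. This is a case of the main theorem of HPD, in the form stated in \cite{KP}.
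\end{itemize}
The required hypothesis, that each length be smaller than the dimension of the ambient vector space, holds here.

By induction, the categorical joins of the $M_i$ and of the $M_i^\vee$ are HPD to each other, and both have length $N=\dim L={\rm codim}\,L$. They are supported on $J$ and $J^\vee$, and they coincide with the classical joins over the open sets where no component vanishes \cite{KP}. By section~\ref{sect:geom}, $X_L$ and $Y_L$ are transverse sections contained in these open sets. Hence $D^b(X_L)\cong D^b(Y_L)$.

\subsection{A degeneration that distinguishes the phases}
\label{sect:degen}

Since $X_L$ and $Y_L$ are deformation equivalent, they cannot be told apart by deformation invariants. We will instead specialize $L$ so that they acquire different singularities.

For a point $x$ of a variety $Z$, let $e(Z,x)=\dim T_xZ-\dim Z$. This quantity is additive on products, and $e(C_i,0)=c_i$. Put $c'=\sum_{i>1}c_i$. Fix a nonzero $v\in C_1\subset\Delta$, and let $L_0$ be general among the $N$-dimensional subspaces that contain $v$. We claim that {\em $X_0=X_{L_0}$ and $Y_0=Y_{L_0}$ have dimension $d$ and canonical singularities, and}
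\begin{equation} \label{eq:e}
e(X_0,[v])\geq c', \qquad e(Y_0,y)<c' \quad\mbox{for all } y\in Y_0 .
\end{equation}
In particular $X_0\not\cong Y_0$.

Recall that a Gorenstein singularity is canonical if and only if it is rational \cite[corollary 5.24]{KM}. We also use a case of the criterion of Flenner and Watanabe \cite{FW}: if a projective variety of positive dimension has rational singularities, and its homogeneous coordinate ring is Gorenstein with negative canonical twist, then its affine cone has rational singularities.

We begin with $Y_0$. The space $L_0^\perp$ is a general subspace of codimension $N-1$ in $v^\perp$. So $Y_0$ is a general linear section of
\begin{displaymath}
J_v \: = \: \PP\Big(D\times\prod_{i>1}C_i^\vee\Big), \qquad D \: = \: C_1^\vee\cap v^\perp .
\end{displaymath}
As $v$ is a highest weight vector, $D$ is the cone over a Schubert divisor. Schubert varieties have rational singularities \cite{Ram}, and $D$ is Gorenstein with twist $1-\iota_1<0$. Hence $D$ has canonical singularities, and so does $J_v$. By Bertini's theorem, $Y_0$ has dimension $d$ and canonical singularities.

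A general linear section is transverse to each stratum of a fixed smooth stratification of $J_v$. Its equations therefore have independent differentials on $T_yJ_v$, and $e(Y_0,y)=e(J_v,y)$. The locus on which only the $j$th component of $y$ is nonzero has dimension at most $\delta_j-1\leq\iota_j+2$. This is less than $N-1$, because $N\geq\iota_j+5$. Thus every $y\in Y_0$ has at least two nonzero components, and there are two cases.
\begin{itemize}
\item If $y^{(1)}\neq0$, then near $y^{(1)}$ the cone $D$ is a hypersurface in a smooth variety. At least one other factor is smooth at $y$, so $e\leq1+c'-3$.
\item If $y^{(1)}=0$, then $D$ contributes $c_1\leq5$. At least two other factors are smooth at $y$, so $e\leq5+c'-6$.
\end{itemize}
This proves the second inequality in~(\ref{eq:e}).

Now consider $X_0$. The hyperplanes through $[v]$ have no other base point. Hence $X_0$ has dimension $d$, and it has canonical singularities away from $[v]$. Imposing $N$ equations lowers the dimension by $N$ and the dimension of the tangent space by at most $N$, so $e(X_0,[v])\geq e(J,[v])=c'$.

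It remains to show that the singularity at $[v]$ is rational. This condition is open in flat families \cite{Elkik}. The subspaces containing $v$ form an irreducible variety, and the family of the $X_L$ is flat wherever it has relative dimension $d$, since $J$ is Cohen-Macaulay. It is therefore enough to exhibit one $L\ni v$ for which $X_L$ has dimension $d$ and a rational singularity at $[v]$.

Take $L=L_1\oplus L'$. Here $L_1\subset\Delta_1$ has codimension $\delta_1-1$, with $\PP(L_1)$ meeting $M_1$ transversely at $[v]$, and $L'\subset\bigoplus_{i>1}\Delta_i$ is general of codimension $N-\delta_1+1$. Near $[v]$, the join is the product of a chart of $M_1$ with $C'=\prod_{i>1}C_i$. So $X_L$ is locally the $d$-dimensional cone $C'\cap L'$. The base of this cone has canonical singularities by Bertini's theorem. Its coordinate ring is Gorenstein with twist
\begin{displaymath}
-(N-\iota_1)+(N-\delta_1+1) \: = \: \iota_1+1-\delta_1 \: \in \: \{-1,-2\}.
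\end{displaymath}
The singularity is therefore rational, and the claim follows.

\subsection{Non-birationality}

We can now show that {\em for every $(a,b)$ with $a+b\geq2$ and for general $L$, the varieties $X_L$ and $Y_L$ are not birational.}

A birational map between projective varieties with terminal singularities and trivial canonical class is an isomorphism in codimension one \cite[corollary 3.54]{KM}. By~(\ref{eq:Cl}) it must take $H$ to $H$. It then identifies the homogeneous coordinate rings, and so is a projective equivalence. The set of $L$ for which such an equivalence exists is constructible. Suppose, for a contradiction, that it is dense.

Choose a curve through $L_0$ whose general point lies in this set. After a finite base change and shrinking, we obtain flat families ${\cal X}$ and ${\cal Y}$ over a smooth curve with local coordinate $u$. Their central fibers are $X_0$ and $Y_0$, and they are isomorphic as polarized families over $u\neq0$. We will show that this isomorphism extends over $u=0$. This is a standard variant of the theorem of Matsusaka and Mumford \cite{MM}, and we include the short argument.

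The total spaces are normal and Gorenstein, and we may assume their canonical bundles are trivial. Let $\Omega_{\cal X}$ be a top form on ${\cal X}$ with a simple pole along $X_0$ and no other zeros or poles, and define $\Omega_{\cal Y}$ similarly. Since $X_0$ has canonical singularities, inversion of adjunction \cite[theorem 5.50]{KM} shows that the pair $({\cal X},X_0)$ is purely log terminal near $X_0$. Explicitly, $\Omega_{\cal X}$ has order greater than $-1$ along every divisorial valuation centered in $X_0$, other than $X_0$ itself. The same holds for ${\cal Y}$.

Identify the two function fields. On the generic fiber both forms are nowhere vanishing, so $\Omega_{\cal Y}=u^k\,\Omega_{\cal X}$ for some integer $k$, up to a unit on the base. Taking orders along $Y_0$, where $u$ vanishes to first order, gives
\begin{displaymath}
-1 \: = \: k+{\rm ord}_{Y_0}\Omega_{\cal X} \: \geq \: k-1 .
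\end{displaymath}
Thus $k\leq0$, and by symmetry $k=0$. Then ${\rm ord}_{Y_0}\Omega_{\cal X}=-1$, which forces $X_0$ and $Y_0$ to define the same valuation.

The two families are therefore isomorphic in codimension one. Their polarizations agree up to a multiple of the central fiber, which is a principal divisor. By normality the relative section rings are isomorphic, and taking Proj gives ${\cal X}\cong{\cal Y}$ over the curve. Hence $X_0\cong Y_0$, in contradiction with~(\ref{eq:e}). This completes the proof.

\section{Conclusions}

We have realized the spinor varieties, in their minimal embeddings, by $U(n)$ gauge theories without superpotential. Using the spinor tenfold and $G(2,5)$ as building blocks, we obtained six one-parameter GLSMs whose phases are smooth Calabi-Yaus that are deformation equivalent and derived equivalent but not birational. They comprise the model of \cite{CKS}, a model for Manivel's fivefolds, and models for four new pairs.

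For the remaining values of $(a,b)$, the non-birationality theorem and the formula~(\ref{eq:sing}) still hold, but we have not determined the infrared theory at the singular points of $X$ and $Y$. There an entire block sits at the origin of its field space. It is natural to expect that the B-branes are then described by the categorical joins of \cite{KP}. Testing this would require a grade restriction rule for the $SU(4)$ block, to which the methods of \cite{EHKR} may apply.

We have also not found a frame in which a phase of the double spinor model is weakly coupled everywhere. Whether one exists, and whether confinement can realize exceptional homogeneous spaces in the same way, are questions for future work.

\end{document}
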